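\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title{Serre Weights of Reducible Galois Representations and Eisenstein Congruences on Quaternion Algebras}
\author{Claude}
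\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a totally real field of degree $g\geq 2$, let $p$ be an odd prime, and let $\rb$ be a totally odd sum of two mod $p$ characters of $G_F$. The recipe of Buzzard--Diamond--Jarvis and Schein attaches Serre weights to $\rb$, and each of them comes with a degree $j$ between $0$ and $g$. Assuming that $\rb$ is decomposed generic, we prove that every weight with $0<j<g$ is realized by cusp forms of minimal level. No condition on $L$-values is needed. If $p$ is unramified and the weight is away from the ends of its range, genericity is automatic and the multiplicity is at least $\binom{g-2}{j-1}$.

\noindent We deduce Eisenstein congruences for Hilbert newforms of arbitrary, not necessarily parallel, weight. Their modulus is governed by the units of $F$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $g\geq 2$ and let $p$ be an odd prime. Let $\rb=\chi_1\oplus\chi_2$ be a totally odd sum of two mod $p$ characters of the absolute Galois group $G_F$. In this paper we show that, under a mild hypothesis, $\rb$ arises from cusp forms of the smallest possible level in all the Serre weights predicted for it, with the possible exception of the extreme ones. Usually there are only two extreme weights. Over $\Q$ every weight is extreme, so the phenomenon has no analogue for elliptic modular forms.

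For irreducible representations, the weight part of Serre's conjecture over $F$ was formulated in \cite{BDJ} and \cite{Sc}, and it is a theorem under the Taylor--Wiles hypothesis (\cite{GLS}, \cite{GK}). Motivated by that conjecture, Reduzzi \cite{Re} constructed weight shiftings for quaternionic forms out of intertwining operators between coefficient modules. Such operators act on every Hecke eigensystem, but they cannot connect two different irreducible weights. The shifting of Edixhoven and Khare (\cite{EK}, \cite{Re}) does connect two irreducible weights, but it excludes Eisenstein eigensystems. These are the eigensystems studied here.

The usual way to realize a reducible $\rb$ by a cusp form is to find an Eisenstein series whose constant terms vanish modulo $p$, as Ribet \cite{Ri} and Wiles \cite{Wi} did. Over $\Q$, Billerey and Menares \cite{BM} proved that, for $p>k+1$, a reducible $\rb$ is cuspidal at its Serre weight $k$ and its Serre level exactly when a Bernoulli number or an Euler factor vanishes modulo $p$. For congruences of this kind over totally real fields see \cite{Shih} and \cite{FR}. Holomorphic Eisenstein series have parallel weight, and they account only for the extreme weights. Deformation theory provides other lifts of reducible representations (\cite{FKP}), at the price of auxiliary ramification.

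The results closest to ours involve units. Dimitrov \cite{Di} proved irreducibility of the residual representation of a Hilbert newform by excluding, among others, the primes dividing certain expressions in the units of $F$. In the opposite direction, Shimura \cite{Sh} and Hida \cite{Hi} related such primes, for real quadratic $F$, to elliptic cusp forms with dihedral residual image. By base change these give residually reducible forms over $F$ of parallel weight. We obtain a converse to the unit criterion over every $F$ and in every weight.

\bigskip

The paper has two parts. The first, made of sections 2 and 3, computes the cohomology of weights restricted to some subgroups of the Borel subgroup. The second, made of sections 4 to 6, converts this cohomology into cusp forms.

In section 2 we recall the set $\mathcal{W}(\rb)$ of predicted weights. Suppose for a moment that $p$ is unramified in $F$. The weight $V_{a,b}=\bigotimes_\tau\det^{a_\tau}\otimes\Sym^{b_\tau-1}$ is predicted if, for some set $J$ of embeddings, we have on inertia at $p$
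\begin{equation*}
\chi_1=\prod_\tau\omega_\tau^{a_\tau}\prod_{\tau\notin J}\omega_\tau^{b_\tau},\qquad
\chi_2=\prod_\tau\omega_\tau^{a_\tau}\prod_{\tau\in J}\omega_\tau^{b_\tau}.
\end{equation*}
We call $j=|J|$ the \textit{degree}, and we call the weight \textit{mixed} if one can take $0<j<g$. Typically $2^g-2$ of the $2^g$ predicted weights are mixed. These notions extend to ramified $p$. We show that the recipe describes the cohomology of $V_{a,b}$ for the unipotent radical, the degree being the cohomological one. In section 3 we adjoin a free abelian group of rank $g-1$ to the unipotent radical. The mixed degrees are then exactly those which make a certain truncated Euler characteristic positive.

In section 4 we define the multiplicity $m(\rb,V)$ of $\rb$ in quaternionic forms of weight $V$ and minimal level. We assume that $\rb$ is \textit{generic} (Definition \ref{generic}); this is the condition called decomposed generic in \cite{ACC}. It holds, for instance, if $p$ is unramified and $\chi_1/\chi_2$ differs from the cyclotomic character and from its inverse on each inertia group above $p$. In section 5 we bound $m(\rb,V)$ from below by a truncated Euler characteristic of the boundary of the Hilbert modular variety. In section 6 we deduce the main result (Theorem \ref{main}), in which $p$ may ramify in $F$:

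\bigskip

\textbf{Theorem }\textit{Let $\rb=\chi_1\oplus\chi_2$ be totally odd and generic. Then $m(\rb,V)>0$ for every mixed weight $V\in\mathcal{W}(\rb)$. If $p$ is unramified in $F$, and $V=V_{a,b}$ has degree $j$ and satisfies $b_\tau\leq p-2$ for all $\tau$, then}
\begin{equation*}
m(\rb,V)\geq\binom{g-2}{j-1}.
\end{equation*}

\bigskip

It follows that every such $\rb$ comes from a newform of parallel weight two whose conductor away from $p$ is that of $\rb$ (Corollary \ref{two}). We also treat holomorphic weights $(k,w)$ of any size. For a set $J$ of $p$-adic embeddings of $F$, a pair of characters has \textit{type} $(k,w,J)$ if it satisfies the above formulas with $a=w$ and $b=k-1$. Theorems \ref{hol} and \ref{depth} give:

\bigskip

\textbf{Theorem }\textit{Let $\rb=\chi_1\oplus\chi_2$ be totally odd, generic, and of type $(k,w,J)$ with $0<|J|<g$. Then $\rb$ is the residual representation of a cuspidal Hilbert newform of weight $(k,w)$ whose level is the prime-to-$p$ conductor of $\rb$.}

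\textit{If $p$ is unramified in $F$ and $2<k_\iota<p-1$ for all $\iota$, then genericity is automatic and there are at least $\binom{g-2}{|J|-1}$ such newforms. Moreover, every minimally ramified lift of $(\chi_1,\chi_2)$ of the same type modulo a higher power of the uniformizer defines an Eisenstein quotient of their Hecke algebra.}

\bigskip

The boundary classes behind these congruences are torsion. The idea of lifting boundary torsion to characteristic zero by a one-sided vanishing theorem comes from \cite{ACC} and \cite{CS}, where it is used on unitary Shimura varieties to prove local-global compatibility. Our description of the boundary follows Harder \cite{Ha}. The vanishing theorem that we need is a special case of a theorem of Yang and Zhu \cite{YZ}, and we include a short proof.

Neither the restriction to mixed weights nor the genericity hypothesis can simply be dropped (Remark \ref{sharp}). We do not determine when the extreme weights occur. We also do not address the elimination of weights outside $\mathcal{W}(\rb)$, apart from the known case recalled in Remark \ref{lower}.

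\bigskip

\textit{Conventions} We let $E/\Q_p$ be a finite extension, enlarged whenever needed, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $\F$. We set $\OO_p=\OO_F\otimes\Z_p$. Characters of $G_F$ are viewed as id\`ele class characters, uniformizers corresponding to arithmetic Frobenius elements. We write $\chi(v)$ for the value at an unramified place $v$. The mod $p$ cyclotomic character is $\omega$. We let $B=TN$ be the upper triangular subgroup of $GL_2$, and $N_p=N(\OO_p)$. If $M$ is a finite $\OO$-module or a finite dimensional $E$-vector space with an action of an abelian group, $M_\eta$ is its localization at the character $\eta$. Over a field this is the generalized eigenspace.

\part{Cohomology of weights}

\section{Unipotent cohomology of $GL_2(\OO_p)$-modules}

\subsection{The predicted weights}

Let $\Sigma$ be the set of ring homomorphisms $\tau:\OO_F\to\F$. Let $\Sigma_v$ consist of those with kernel $v$, and let $e_\tau$ be the ramification index of $\ker\tau$, so that $\sum_\tau e_\tau=g$. A \textit{Serre weight} is an irreducible $\F$-representation of $GL_2(\OO_p)$. It has the form
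\begin{equation*}
V_{a,b}=\bigotimes\nolimits_{\tau\in\Sigma}V_\tau,\qquad V_\tau=\det\nolimits^{a_\tau}\otimes\Sym^{b_\tau-1}\F^2,\qquad 1\leq b_\tau\leq p,
\end{equation*}
where the group acts on $V_\tau$ through $\tau$. We realize symmetric powers as polynomials in $X,Y$, with $X$ fixed by $N$.

A character $\chi:G_F\to\F^\times$ has \textit{exponents} $(c_\tau)$ if $\chi(u)=\prod_\tau\tau(u)^{-c_\tau}$ for $u\in\OO_p^\times$. Equivalently, $\chi|_{I_v}=\prod_{\tau\in\Sigma_v}\omega_\tau^{c_\tau}$ for all $v|p$, where the $\omega_\tau$ are the fundamental characters. For example, $\omega$ has exponents $(e_\tau)$. Fix two characters $\chi_1,\chi_2$, and set $\rb=\chi_1\oplus\chi_2$ and $\chi=\chi_1/\chi_2$.

\begin{definition}
A \textbf{presentation} of $V_{a,b}$ is a pair $(J,d)$, with $J\subseteq\Sigma$ and $0\leq d_\tau\leq e_\tau-1$, such that $\chi_1$ and $\chi_2$ have respectively the exponents
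\begin{equation*}
a_\tau+e_\tau-1-d_\tau+b_\tau\mathbf{1}_{\tau\notin J}\qquad\text{and}\qquad a_\tau+d_\tau+b_\tau\mathbf{1}_{\tau\in J}.
\end{equation*}
Its \textbf{degree} is $|J|+\sum_\tau d_\tau$. We let $\mathcal{W}(\rb)$ be the set of Serre weights having a presentation. A weight is \textbf{mixed} if it has a presentation of degree $j$ with $0<j<g$.
\end{definition}

The set $\mathcal{W}(\rb)$ is the one given by the recipe of \cite{BDJ} and \cite{Sc}. Exchanging $\chi_1$ and $\chi_2$ changes the degree $j$ into $g-j$.

\begin{lemma}
\label{comb}
\begin{description}
\item[(a)] Every pair $(J,d)$ is a presentation of some weight. In particular, mixed weights exist.
\item[(b)] If $p$ is unramified and all $b_\tau\leq p-2$, then $V_{a,b}$ has at most one presentation.
\item[(c)] If $p$ is unramified and $\mathcal{W}(\rb)$ contains a weight with $2\leq b_\tau\leq p-3$ for all $\tau$, then $\chi\omega$ and $\chi\omega^{-1}$ are ramified at every $v|p$.
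\end{description}
\end{lemma}

\textbf{Proof }Fix $v|p$ and write $\Sigma_v=\{\tau_0^{p^i}:0\leq i<f\}$. Exponents $(c_i)$ determine a character of $I_v$ through $\sum c_ip^i$ modulo $p^f-1$. For any fixed choice of signs, the sums $\sum\pm b_ip^i$ with $1\leq b_i\leq p$ fill an interval of $p^f$ integers. So we can choose $b$ to match $\chi$, and then $a$ to match $\chi_2$. This proves (a).

If all $|c_i|\leq p-2$ and the character is trivial, then $\sum c_ip^i$ has absolute value less than $p^f-1$. Hence it is zero, and so are all the $c_i$. For (b), apply this to the difference of two presentations, where $c_i\in\{0,\pm b_i\}$. For (c), apply it to $\chi\omega^{\pm1}$, where $c_i=\pm b_i\pm1$. $\blacksquare$

\subsection{Serre weights}

Define a character of $T(\OO_p)$ by
\begin{equation*}
\eta(\diag(t_1,t_2))=\omega(t_1)\chi_1(t_1)^{-1}\chi_2(t_2)^{-1}.
\end{equation*}

\begin{proposition}
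\label{unip}For every Serre weight $V$ we have
\begin{equation*}
\dim H^j(N_p,V)_\eta=\sum_{(J,d)}\ \prod_\tau\binom{e_\tau-1}{d_\tau},
\end{equation*}
where the sum is over the presentations of $V$ of degree $j$.
\end{proposition}

\textbf{Proof }Let $H\subset T(\OO_p)$ be the subgroup of Teichm\"uller lifts. It has order prime to $p$, and it detects the $\F$-valued characters of $T(\OO_p)$. Set $\alpha_\tau(t)=\tau(t_1/t_2)$. The algebra $R=\F[[N_p]]$ is a power series ring in $g$ variables. Its cotangent space $\OO_p\otimes_{\Z_p}\F$ is isomorphic to $\bigoplus_\tau\alpha_\tau^{\oplus e_\tau}$ as an $H$-module.

Let $\partial_\tau$ be the operator $X\partial_Y$ on the factor $V_\tau$ of $V=V_{a,b}$. It has eigencharacter $\alpha_\tau$. The element of $N_p$ with entry $x$ acts on $V$ as $\prod_\tau\exp(\tau(x)\partial_\tau)$, which makes sense because $\partial_\tau^p=0$. We obtain an $H$-equivariant homomorphism
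\begin{equation*}
R\longrightarrow\F[\partial_\tau:\tau\in\Sigma]/(\partial_\tau^{b_\tau}).
\end{equation*}
Since the maps $\tau$ are linearly independent, it is surjective on cotangent spaces, hence surjective. Lift the non-zero $\partial_\tau$ to $H$-eigenvectors of $R$, and complete them to a regular system of parameters with $H$-eigenvectors in the kernel. We can label these parameters $x_{\tau,i}$, $1\leq i\leq e_\tau$, so that $x_{\tau,i}$ has eigencharacter $\alpha_\tau$, acts on $V$ as $\partial_\tau$ if $i=1$, and acts as zero if $i>1$.

The Koszul complex for these parameters computes $H^*(N_p,V)$. It is the tensor product over $\tau$ of the complexes
\begin{equation*}
\left[V_\tau\overset{\partial_\tau}{\longrightarrow}V_\tau\otimes\alpha_\tau^{-1}\right]\otimes\left[\F\overset{0}{\longrightarrow}\alpha_\tau^{-1}\right]^{\otimes(e_\tau-1)}.
\end{equation*}
As $b_\tau\leq p$, the kernel of $\partial_\tau$ is spanned by $X^{b_\tau-1}$ and its cokernel by $Y^{b_\tau-1}$. Thus the cohomology of the $\tau$-th complex consists of the characters
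\begin{eqnarray*}
&&\tau(t_1)^{a_\tau+b_\tau-1-d_\tau}\,\tau(t_2)^{a_\tau+d_\tau}\quad\text{in degree }d_\tau,\\
&&\tau(t_1)^{a_\tau-1-d_\tau}\,\tau(t_2)^{a_\tau+b_\tau+d_\tau}\quad\text{in degree }d_\tau+1,
\end{eqnarray*}
each with multiplicity $\binom{e_\tau-1}{d_\tau}$. Take the first character for $\tau\notin J$ and the second for $\tau\in J$. The product is $\eta$ exactly when $(J,d)$ is a presentation. $\blacksquare$

\subsection{Holomorphic weights}

Let $\Omega$ be the set of the $g$ embeddings $\iota:F\to E$. A \textit{holomorphic weight} is a pair $(k,w)\in\Z_{\geq2}^\Omega\times\Z^\Omega$ with $k_\iota+2w_\iota$ independent of $\iota$. Set
\begin{equation*}
L_{k,w}=\bigotimes\nolimits_\iota\det\nolimits^{w_\iota}\otimes\Sym^{k_\iota-2}\OO^2.
\end{equation*}
By Lazard's comparison with Lie algebra cohomology (\cite{La}), the tensor product of the two-term complexes given by $X\partial_Y$ computes $H^*(N_p,L_{k,w})\otimes E$. This gives Kostant's formula:
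\begin{equation}
H^j(N_p,L_{k,w})\otimes E=\bigoplus\nolimits_{J\subseteq\Omega,\ |J|=j}\kappa_J,\label{kostant}
\end{equation}
\begin{equation*}
\kappa_J(t)=\prod_{\iota\notin J}\iota(t_1)^{w_\iota+k_\iota-2}\iota(t_2)^{w_\iota}\prod_{\iota\in J}\iota(t_1)^{w_\iota-1}\iota(t_2)^{w_\iota+k_\iota-1}.
\end{equation*}

\begin{definition}
A pair of characters $\psi_1,\psi_2:G_F\to(\OO/\varpi^n)^\times$ has \textbf{type} $(k,w,J)$ if, for all $u\in\OO_p^\times$,
\begin{equation*}
\psi_1(u)^{-1}=\prod_\iota\iota(u)^{w_\iota}\prod_{\iota\notin J}\iota(u)^{k_\iota-1},\qquad
\psi_2(u)^{-1}=\prod_\iota\iota(u)^{w_\iota}\prod_{\iota\in J}\iota(u)^{k_\iota-1}.
\end{equation*}
\end{definition}

Thus $(\chi_1,\chi_2)$ has type $(k,w,J)$ exactly when $\kappa_J$ reduces to $\eta$. If $p$ is unramified and all $k_\iota\leq p+1$, then $L_{k,w}\otimes\F=V_{w,k-1}$, and the condition says that $(J,0)$ is a presentation.

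\section{Adjoining a group of units}

Let $P$ be a profinite group and $P_N$ a closed normal subgroup with abelian quotient $P_T$. Let $\Lambda\subset P_T$ be a subgroup isomorphic to $\Z^{g-1}$. Denote by $\Gamma$ its inverse image in $P$, topologized so that $P_N$ is open. Let $W$ be a continuous representation of $P$ over $\F$, $\OO$ or $E$ such that $\bigoplus_jH^j(P_N,W)$ is finitely generated. Conjugation makes
\begin{equation*}
M^i=H^i(\Gamma,W)
\end{equation*}
a module over $P_T/\Lambda$. When the coefficients form a field and $\mu$ is a character of $P_T/\Lambda$, set
\begin{equation*}
q(W,\mu)=\sum\nolimits_{i\geq g}(-1)^{i-g}\dim M^i_\mu.
\end{equation*}

\begin{lemma}
\label{koszul}
\begin{description}
\item[(a)] We have $q(W,\mu)\geq0$. The inequality is strict if and only if $H^j(P_N,W)_\mu\neq0$ for some $j$ with $0<j<g$.
\item[(b)] If $H^*(P_N,W)_\mu$ is one dimensional and lies in degree $j$, with $0<j<g$, then $q(W,\mu)=\binom{g-2}{j-1}$.
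\end{description}
\end{lemma}

\textbf{Proof }Choose a basis $\gamma_1,...,\gamma_{g-1}$ of $\Lambda$. Let $\Gamma_s$ be the inverse image of $\langle\gamma_1,...,\gamma_s\rangle$ and set $M^i_s=H^i(\Gamma_s,W)_\mu$. The Hochschild--Serre spectral sequence gives exact sequences
\begin{equation*}
0\to M^{i-1}_{s-1}/(\gamma_s-1)M^{i-1}_{s-1}\to M^i_s\to(M^i_{s-1})^{\gamma_s}\to0.
\end{equation*}
As $\mu(\gamma_s)=1$, the operator $\gamma_s-1$ is nilpotent on $M^i_{s-1}$. Its kernel and cokernel have the same dimension, which is positive unless $M^i_{s-1}=0$. By induction on $s$, we find that $M^i_s\neq0$ if and only if $M^j_0\neq0$ for some $j$ with $i-s\leq j\leq i$.

Set $q_i=\dim(M^i_{g-2})^{\gamma_{g-1}}$. Then $\dim M^i_\mu=q_i+q_{i-1}$, and the sum defining $q(W,\mu)$ telescopes to $q_{g-1}$. This is positive if and only if $M^{g-1}_{g-2}\neq0$, which proves (a).

In case (b), $\Lambda$ acts trivially on the line $H^j(P_N,W)_\mu$, so that $\dim M^i_\mu=\binom{g-1}{i-j}$. Hence $q_i=\binom{g-2}{i-j}$ and $q_{g-1}=\binom{g-2}{j-1}$. $\blacksquare$

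\begin{lemma}
\label{integral}Let $W$ be defined over $\OO$ and let $\mu$ be an $\F$-valued character of $P_T/\Lambda$. Assume that $H^*(P_N,W)_\mu$ is free of rank one and lies in degree $j$, with $0<j<g$, and let $\kappa$ be the character by which $P_T$ acts on it. Assume that the ideal $\mathfrak{d}=(\kappa(\gamma)-1:\gamma\in\Lambda)$ is non-zero. Then $M^g_\mu$ is a direct sum of $\binom{g-2}{j-1}$ copies of $\OO/\mathfrak{d}$, on which $P_T$ acts by $\kappa$.
\end{lemma}

\textbf{Proof }We have $M^g_\mu=H^{g-j}(\Lambda,\kappa)$. The cohomology of $\Lambda$ is computed by the Koszul complex on the elements $\kappa(\gamma_s)-1$. As $\OO$ is a discrete valuation ring, this is isomorphic to the Koszul complex on $(y,0,...,0)$, where $y$ generates $\mathfrak{d}$. Its cohomology in degree $i$ is a sum of $\binom{g-2}{i-1}$ copies of $\OO/\mathfrak{d}$. $\blacksquare$

\part{Eisenstein congruences for automorphic forms}

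From now on $\rb=\chi_1\oplus\chi_2$ is totally odd. We denote by $\n$ its prime-to-$p$ Artin conductor, and by $\tilde\chi_1,\tilde\chi_2,\tilde\chi$ the Teichm\"uller lifts of $\chi_1,\chi_2,\chi$.

\section{Quaternionic forms of minimal level}

\subsection{Generic representations}

\begin{definition}
\label{generic}We say that $\rb$ is \textbf{generic} if there is a rational prime $\ell$, coprime to $2p\n$ and totally split in $F$, such that $\chi(v)\neq\ell^{\pm1}$ in $\F$ for all $v|\ell$.
\end{definition}

\begin{lemma}
\label{gencrit}Let $\tilde F$ be the Galois closure of $F$. Then $\rb$ is generic in each of the following cases:
\begin{description}
\item[(a)] $p$ is unramified in $F$, and $\chi\omega$ and $\chi\omega^{-1}$ are ramified at every $v|p$;
\item[(b)] $\chi\omega$ and $\chi\omega^{-1}$ both have order at least $2[\tilde F:\Q]$.
\end{description}
\end{lemma}

\textbf{Proof }By the Chebotarev density theorem, we need an element of $G_{\tilde F}$ on which none of the $G_\Q$-conjugates of $\chi\omega^{\pm1}$ takes the value $1$. In case (a), take an element of an inertia group of $G_\Q$ at $p$ which generates the tame quotient. It lies in $G_{\tilde F}$, and each of its conjugates generates the tame inertia at some place of $F$ above $p$. In case (b), we must avoid at most $2g$ subgroups of $G_{\tilde F}$, each of index at least $2g$. Since they overlap, they cannot cover the group. $\blacksquare$

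\bigskip

Assume that $\rb$ is generic, and fix $\ell$ as in the definition.

\subsection{The level}

We first choose a place $v_0\nmid p\ell\n$, of residue characteristic larger than $2g+1$, such that
\begin{equation}
\Nm v_0\not\equiv1\pmod p,\qquad\chi(v_0)\neq(\Nm v_0)^{\pm1}.\label{aux}
\end{equation}
To see that this is possible, note that the kernels of $\omega$, $\chi\omega$ and $\chi\omega^{-1}$ are proper subgroups of $G_F$. Three proper subgroups cover a group only if they are distinct and of index two, and the last two coincide if $\omega$ is quadratic. The place $v_0$ serves only to remove torsion: it will not divide the conductor of any of our forms.

Let $S$ be the set of places dividing $p\n v_0$. Define $U=\prod_vU_v\subset GL_2(\hat\OO_F)$ and a character $\lambda=\prod_{v|\n}\lambda_v$ of $U$ as follows.
\begin{enumerate}
\item If $v\nmid\n v_0$, then $U_v=GL_2(\OO_{F_v})$.
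\item $U_{v_0}$ consists of the matrices which are, modulo $v_0$, upper triangular with equal diagonal entries.
\item If $v|\n$, let $c_v$ be the conductor exponent of $\chi$ at $v$. Then $U_v$ consists of the matrices which are upper triangular modulo $v^{c_v}$, and $\lambda_v(u)=\tilde\chi_2(\det u)\tilde\chi(u_{11})$. The second factor is omitted if $c_v=0$.
\end{enumerate}
Thus $U$ contains the scalars $\hat\OO_F^\times$, and $\lambda_v(\diag(t_1,t_2))=\tilde\chi_1(t_1)\tilde\chi_2(t_2)$.

Let $\delta\in\{0,1\}$ have the parity of $g$. Let $D$ be a quaternion algebra over $F$ which is split at all the finite places and at exactly $\delta$ real places. So $D$ is definite if $g$ is even. Identify $D\otimes\A_F^\infty$ with $M_2(\A_F^\infty)$ and set
\begin{eqnarray*}
\Y&=&D^\times\backslash(\mathbb{C}-\mathbb{R})^\delta\times GL_2(\A_F^\infty)/U,\\
\X&=&GL_2(F)\backslash(\mathbb{C}-\mathbb{R})^g\times GL_2(\A_F^\infty)/U.
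\end{eqnarray*}
In both cases every stabilizer equals $\OO_F^\times$. Indeed, the ratio of the eigenvalues of an element of a stabilizer is a root of unity of degree at most $2g$. It is congruent to $1$ modulo a prime above $v_0$, and is therefore equal to $1$.

A \textit{coefficient module} is a continuous representation $W$ of $U_S=\prod_{v\in S}U_v$ on a finitely generated $\OO$-module on which $\OO_F^\times$ acts trivially. It defines local systems on $\X$ and $\Y$, whose sections satisfy $f(xu)=u^{-1}f(x)$. The algebra $\mathbb{T}=\OO[T_v,S_v:v\notin S]$ acts on their cohomology. Let $\m$ be the kernel of the map $\mathbb{T}\to\F$ given by
\begin{equation*}
T_v\mapsto\chi_1(v)+\chi_2(v),\qquad S_v\mapsto(\Nm v)^{-1}\chi_1(v)\chi_2(v).
\end{equation*}
For $v|\ell$ set $\Delta_v=T_v^2-(\ell+1)^2S_v$. Its image in $\F$ is $(\chi_1(v)-\ell\chi_2(v))(\chi_1(v)-\ell^{-1}\chi_2(v))$. Genericity says that
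\begin{equation*}
\Delta:=\prod\nolimits_{v|\ell}\Delta_v\notin\m.
\end{equation*}
The adjoint of $\Delta_v$ under Poincar\'e duality is $S_v^{-2}\Delta_v$.

\begin{lemma}
\label{exact}The functor $W\mapsto H^\delta(\Y,W)_\m$ is exact. If $W$ is $\OO$-free, then $H^\delta(\Y,W)_\m$ is free, with reduction $H^\delta(\Y,W\otimes\F)_\m$.
\end{lemma}

\textbf{Proof }This is clear if $\delta=0$. If $\delta=1$, it suffices to show that $H^0(\Y,W)_\m$ and $H^2(\Y,W)_\m$ vanish when $\varpi W=0$. By strong approximation, at any level prime to $v$ the operator $T_v$ acts on locally constant functions as $(\ell+1)\sigma$, where $\sigma^2=S_v$. So $\Delta$ kills $H^0(\Y,W)$, and by duality it kills $H^2(\Y,W)$. $\blacksquare$

\subsection{Multiplicities}

Let $V$ be a finite dimensional $\F$-representation of $GL_2(\OO_p)$ on which the scalars act through $\eta$. Then $V\otimes\lambda^{-1}$ is a coefficient module. Indeed, the scalars of $U_S$ act on it through the id\`ele class character $\omega\chi_1^{-1}\chi_2^{-1}$, which is trivial at infinity and unramified outside $S$.

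\begin{definition}
The \textbf{multiplicity} of $\rb$ in weight $V$ is
\begin{equation*}
m(\rb,V)=2^{-\delta-1}\dim H^\delta(\Y,V\otimes\lambda^{-1})_\m.
\end{equation*}
If it is positive, we say that $\rb$ is \textbf{modular of weight $V$ and minimal level}.
\end{definition}

A cuspidal Hilbert newform $\pi$ has a $p$-adic Galois representation $\rho_\pi$, compatible with the local Langlands correspondence away from $p$ (\cite{Ca}, \cite{Ta}). We call $\pi$ a \textit{minimal lift} of $\rb$ if the semisimplified reduction of $\rho_\pi$ is $\rb$ and $\rho_\pi|_{I_v}\simeq(\tilde\chi_1\oplus\tilde\chi_2)|_{I_v}$ for all $v\nmid p$. The prime-to-$p$ conductor of $\pi$ is then $\n$.

\begin{lemma}
\label{count}Assume that the scalars act on $L_{k,w}\otimes\F$ through $\eta$. Then $m(\rb,L_{k,w}\otimes\F)$ is the number of minimal lifts of $\rb$ of weight $(k,w)$ and level $\n$.
\end{lemma}

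\textbf{Proof }The units act on $W=L_{k,w}\otimes\lambda^{-1}$ by roots of unity of order prime to $p$, and trivially modulo $\varpi$. So $W$ is a coefficient module. By Lemma \ref{exact} we may compute in characteristic zero. One dimensional automorphic representations are killed by $\Delta$. By the Jacquet--Langlands correspondence, each cuspidal $\pi$ of weight $(k,w)$ with residual representation $\rb$ contributes $2^\delta\dim(\pi^\infty\otimes\lambda^{-1})^U$ to the rank of $H^\delta(\Y,W)_\m$.

Let $v|\n$. If $\pi_v$ contains $\lambda_v$, then $\pi_v\otimes\tilde\chi_2^{-1}$ and its central character both have conductor exponent $c_v$. By the theory of newvectors, $\pi_v$ is then a principal series of inertial type $\tilde\chi_1\oplus\tilde\chi_2$. Conversely, such a principal series contains $\lambda_v$ exactly once.

If $\pi_{v_0}$ has $U_{v_0}$-fixed vectors, it is a subquotient of a tamely ramified principal series. The second condition of (\ref{aux}) excludes the special representations. The first one forces the two characters to be unramified, since their reductions are. So $\pi_{v_0}$ is unramified, and its $U_{v_0}$-fixed vectors form a plane. Hence the contribution of $\pi$ is $2^{\delta+1}$ if $\pi$ is a minimal lift of level $\n$, and zero otherwise. $\blacksquare$

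\section{Cohomology of the Hilbert modular variety}

Let $\partial\X$ be the Borel--Serre boundary of $\X$. The group $C=\{\diag(\pm1,1)\}^g\subset GL_2(F\otimes\mathbb{R})$ acts on $\X$ and $\partial\X$. The long exact sequence
\begin{equation}
\cdots\to H^i_c(\X,W)\to H^i(\X,W)\to H^i(\partial\X,W)\to H^{i+1}_c(\X,W)\to\cdots\label{les}
\end{equation}
is equivariant for $\mathbb{T}$ and $C$. As $p$ is odd, it decomposes according to the characters $\epsilon$ of $C$.

\subsection{One-sided vanishing}

The next statement follows from Theorem 1.5 of \cite{YZ}; the non-Eisenstein case is in \cite{CT}. As in \cite{CS}, the proof rests on the affineness of the ordinary locus in the minimal compactification.

\begin{proposition}
\label{vanish}For every coefficient module $W$, we have $H^i(\X,W)_\m=0$ for $i<g$ and $H^i_c(\X,W)_\m=0$ for $i>g$.
\end{proposition}

\textbf{Proof }By d\'evissage we may assume $\varpi W=0$. By Poincar\'e duality, it is enough to show that $\Delta$ is nilpotent on $H^i(\X,W)$ for all $i<g$ and all $W$. By the Hochschild--Serre spectral sequence, it is enough to show that $\Delta$ kills $H^i(\X',\F)$ for $i<g$, where $\X'$ is the Hilbert modular variety of a small principal level prime to $\ell$.

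We use the following standard facts (\cite{Ra}, \cite{Ch}, \cite{TX}, and the appendix of \cite{Ne}). The variety $\X'$ has good reduction at $\ell$, and its geometric special fibre $\X_0$ has the same $\F$-cohomology, Hecke-equivariantly. For $v|\ell$, let $Z_v\subset\X_0$ be the locus where the $v$-divisible group of the abelian variety is supersingular, and let $Z=\bigcup_vZ_v$. Then $Z$ is closed in the minimal compactification $\jmath:\X_0\to\X_0^*$. Its complement $\X_0^*-Z$ is affine, being the locus where the Hasse invariant is non-zero. The partial Frobenius $\phi_v$ divides an abelian variety $A$ by the $v$-part of the kernel of Frobenius. It is a finite universal homeomorphism of $\X_0$ of degree $\ell$. Up to passing to adjoints, which does not affect the claim, $S_v$ is induced by $A\mapsto A/A[v]$, and the congruence relation reads
\begin{equation*}
T_v=\phi_v+\ell S_v\phi_v^{-1}.
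\end{equation*}
The maps $\phi_v$ and $S_v$ commute with each other. They preserve each $Z_{v'}$ and its complement.

The congruence relation gives $\Delta_v=(\phi_v^2-S_v)(1-\ell^2S_v\phi_v^{-2})$. On $Z_v$, the $v$-part of the kernel of the square of Frobenius is $A[v]$, so that $\phi_v^2=S_v$ there. Order the places $v_1,...,v_g$ above $\ell$, and filter $Z$ by the closed subsets $Z_{v_1}\cup...\cup Z_{v_s}$. The operator $\phi_{v_s}^2-S_{v_s}$ kills the compactly supported cohomology of the $s$-th stratum. Hence $\prod_v(\phi_v^2-S_v)$ kills $H^*(Z,\F)$.

Finally, consider the exact sequence
\begin{equation*}
H^i_c(\X_0^*-Z,R\jmath_*\F)\to H^i(\X_0,\F)\to H^i(Z,\F).
\end{equation*}
Its first term is dual to $H^{2g-i}(\X_0^*-Z,\jmath_!\F)$, which vanishes for $i<g$ by Artin's theorem. So restriction to $Z$ is injective for $i<g$, and $\Delta$ kills $H^i(\X_0,\F)$. $\blacksquare$

\bigskip

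Over $\F$ or $E$, we set
\begin{eqnarray*}
e_\epsilon(W)&=&\sum\nolimits_i(-1)^{i-g}\dim H^i(\X,W)_{\m,\epsilon},\\
e^\partial_\epsilon(W)&=&\sum\nolimits_{i\geq g}(-1)^{i-g}\dim H^i(\partial\X,W)_{\m,\epsilon}.
\end{eqnarray*}
By the proposition and (\ref{les}), restriction to the boundary is surjective at $\m$ in degree $g$ and bijective in higher degrees. Writing $H^g_!$ for the image of $H^g_c$ in $H^g$, we obtain
\begin{equation}
e_\epsilon(W)=\dim H^g_!(\X,W)_{\m,\epsilon}+e^\partial_\epsilon(W).\label{split}
\end{equation}

\subsection{The boundary}

The boundary is homotopy equivalent to $B(F)\backslash(\mathbb{C}-\mathbb{R})^g\times GL_2(\A_F^\infty)/U$, compatibly with $\mathbb{T}$ and $C$ (\cite{Ha}). Choose representatives $\xi$ for the finite set $B(\A_F^\infty)\backslash GL_2(\A_F^\infty)/U$ which are trivial at the places not dividing $\n v_0$. We include $\xi=1$ and the non-trivial permutation matrix $\xi=s$ at $v_0$, which lie in different double cosets.

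Set $P=P_\xi=B(F_S)\cap\xi U_S\xi^{-1}$. This group acts on $W$ through conjugation by $\xi^{-1}$. Let $P_N=P\cap N(F_S)$, and let $P_T$ be the image of $P$ in $T(F_S)$. If $Z_\infty$ is the centre of $GL_2(F\otimes\mathbb{R})$, the above space is the disjoint union of the spaces
\begin{equation*}
\partial_\xi=B(F)\backslash B(\A_F)/Z_\infty\,P\,B(\hat\OO_F^S).
\end{equation*}
Let $T_\infty^\circ\subset T(F\otimes\mathbb{R})$ be the subgroup where $t_1/t_2$ is totally positive, and set
\begin{equation*}
\mathcal{T}=T(F)\backslash T(\A_F)/T_\infty^\circ\,T(\hat\OO_F^S).
\end{equation*}
The map $P_T\to\mathcal{T}$ has finite cokernel. Its kernel consists of the elements of $T(\OO_F)\cap T^\circ_\infty$ lying in $P_T$. It contains the scalars $\OO_F^\times$, and $t_1/t_2$ identifies the quotient with a finite index subgroup of the totally positive units. So the kernel is $\OO_F^\times\times\Lambda$ for some $\Lambda\simeq\Z^{g-1}$. We are in the situation of section 3, and we write $\Gamma$, $M^i_\xi$ and $q_\xi$ for the objects defined there.

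\begin{proposition}
\label{boundary}There is an isomorphism
\begin{equation*}
H^i(\partial_\xi,W)\simeq\{\varphi:\mathcal{T}\to M^i_\xi\ :\ \varphi(tu)=u^{-1}\varphi(t)\text{ for all }u\in P_T\}.
\end{equation*}
If $[t_1,t_2]$ denotes translation by $\diag(t_1,t_2)$ and $\varpi_v$ is a uniformizer at $v\notin S$, then
\begin{equation*}
T_v=\Nm v\cdot[\varpi_v,1]+[1,\varpi_v],\qquad S_v=[\varpi_v,\varpi_v],
\end{equation*}
and $C$ acts by translations.
\end{proposition}

\textbf{Proof }Let $b\in B(\A_F)$. The component of $\partial_\xi$ through $b$ is a classifying space for the group $\Gamma_b$ of those $\gamma\in B(F)$ which have diagonal part in $\Lambda$ and for which the finite part of $b^{-1}\gamma b$ lies in $P\,B(\hat\OO_F^S)$. The local system comes from the homomorphism
\begin{equation*}
\Gamma_b\to\Gamma,\qquad\gamma\mapsto(b^{-1}\gamma b)_S.
\end{equation*}
Since $N(F)$ is dense in $N(\A_F^\infty)$, the group $\Gamma_b$ surjects onto $\Lambda$. The kernel is isomorphic to $\Z^g$, and its profinite completion is $P_N\times N(\hat\OO_F^S)$. The last factor has pro-order prime to $p$, so the kernel and $P_N$ have the same cohomology with values in $W$. By the Hochschild--Serre spectral sequence, $M^i_\xi\to H^i(\Gamma_b,W)$ is an isomorphism.

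A class on $\partial_\xi$ is therefore the same as a function $\varphi:B(\A_F)\to M^i_\xi$ which is left invariant under $B(F)$, right invariant under $N(F\otimes\mathbb{R})T_\infty^\circ B(\hat\OO_F^S)$, and satisfies $\varphi(bu)=u^{-1}\varphi(b)$ for $u\in P$. By density again, $\varphi$ is invariant under $N(\A_F)$, so it is a function on $\mathcal{T}$. The assertions on $S_v$ and $C$ are immediate.

The operator $T_v$ is defined by the cosets of $\diag(1,\varpi_v)$ and of $\Nm v$ upper triangular matrices with diagonal $(\varpi_v,1)$. On the component through $b$ it is a sum over the $\Gamma_b$-orbits of these cosets. The orbit of a matrix $h$ contributes restriction from $\Gamma_{bh}$ to $\Gamma_b\cap\Gamma_{bh}$, followed by corestriction to $\Gamma_b$. The two maps from this intersection to $\Gamma$ agree, because $v\notin S$. So the composition is multiplication by the size of the orbit on $M^i_\xi$. Summing over the orbits gives the formula. $\blacksquare$

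\begin{corollary}
\label{sumq}Over $\F$ or $E$, there are integers $h_\xi\geq1$ such that
\begin{equation*}
e^\partial_\epsilon(W)=\sum\nolimits_\xi\sum\nolimits_\theta h_\xi\,q_\xi(W,\theta^{-1}|_{P_T}).
\end{equation*}
Here $\theta=(\theta_1,\theta_2)$ runs over the characters of $\mathcal{T}$ with $\theta|_C=\epsilon$ for which the eigenvalues $T_v=\Nm v\cdot\theta_1(v)+\theta_2(v)$ and $S_v=\theta_1(v)\theta_2(v)$ belong to $\m$. All the terms are non-negative.
\end{corollary}

\textbf{Proof }The induction functor in Proposition \ref{boundary} is exact. It takes a character to a twist of the regular representation of the finite abelian group $\mathcal{T}/P_T$. Hence $\dim H^i(\partial_\xi,W)_\theta=h_\xi\dim(M^i_\xi)_{\theta^{-1}}$, where $h_\xi$ is the $p$-part of the order of this group over $\F$, and $h_\xi=1$ over $E$. The last assertion is Lemma \ref{koszul}(a). $\blacksquare$

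\subsection{Euler characteristics and the quaternion algebra}

\begin{proposition}
\label{euler}For every coefficient module $W$ over $\F$ and every character $\epsilon$ of $C$, we have
\begin{equation*}
e_\epsilon(W)=2^{-\delta}\dim H^\delta(\Y,W)_\m.
\end{equation*}
\end{proposition}

\textbf{Proof }The action on $W$ factors through a finite quotient of $U_S$ in which $\OO_F^\times$ has trivial image. Both sides are additive on representations of this finite group, the right hand side by Lemma \ref{exact}. Reductions of characteristic zero representations generate the Grothendieck group (\cite{Se}, Theorem 33). So we may assume that $W=L\otimes\F$, where $L$ is an $\OO$-free coefficient module on which $U_S$ acts with finite image. Neither side changes if we replace $W$ by $L_E=L\otimes E$.

We claim that $e^\partial_\epsilon(L_E)=0$. For each $\xi$ we have
\begin{equation*}
H^j(P_N,L_E)=L_E^{P_N}\otimes\bigwedge\nolimits^j\operatorname{Hom}(N_p,E).
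\end{equation*}
The characters of $\Lambda$ occurring here are finite order twists of $\prod_{\iota\in J}\iota(t_1/t_2)^{-1}$, with $|J|=j$. By Dirichlet's unit theorem, a character $\prod_\iota\iota^{c_\iota}$ has finite order on a finite index group of units only if all the $c_\iota$ are equal. So the trivial character of $\Lambda$ does not occur when $0<j<g$. The claim follows from Lemma \ref{koszul}(a) and Corollary \ref{sumq}.

By (\ref{split}), we get $e_\epsilon(L_E)=\dim H^g_!(\X,L_E)_{\m,\epsilon}$. The interior cohomology is the sum of the cuspidal cohomology and of classes coming from one dimensional automorphic representations (\cite{Ha}). The latter are killed by $\Delta$. Each cuspidal $\pi$ of parallel weight two contributes one copy of $(\pi^\infty\otimes L_E)^U$ for each $\epsilon$. By the Jacquet--Langlands correspondence, it contributes $2^\delta$ copies to $H^\delta(\Y,L_E)$. $\blacksquare$

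\section{Modularity in mixed weights}

\subsection{Main theorem}

\begin{theorem}
\label{main}Let $F$ be a totally real field of degree $g\geq2$, let $p$ be an odd prime, and let $\rb=\chi_1\oplus\chi_2$ be totally odd and generic.
\begin{description}
\item[(a)] Let $V$ be a finite dimensional $\F$-representation of $GL_2(\OO_p)$ having a central character. If $H^j(N_p,V)_\eta\neq0$ for some $j$ with $0<j<g$, then $m(\rb,V)>0$.
\item[(b)] For every mixed weight $V\in\mathcal{W}(\rb)$, the representation $\rb$ is modular of weight $V$ and minimal level.
\item[(c)] If $p$ is unramified in $F$, and $V_{a,b}$ has a presentation of degree $j$ with $0<j<g$ and satisfies $b_\tau\leq p-2$ for all $\tau$, then $m(\rb,V_{a,b})\geq\binom{g-2}{j-1}$.
\end{description}
\end{theorem}

\textbf{Proof }In (a), the hypothesis implies that the scalars act on $V$ through $\eta$. So $W=V\otimes\lambda^{-1}$ is a coefficient module. Since $\rb$ is totally odd, the pair
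\begin{equation*}
\theta=(\chi_1\omega^{-1},\chi_2)
\end{equation*}
is trivial on $T_\infty^\circ$, and defines a character of $\mathcal{T}$. Its Hecke eigenvalues are those defining $\m$. Let $\epsilon=\theta|_C$. By Proposition \ref{euler}, equation (\ref{split}) and Corollary \ref{sumq},
\begin{equation*}
2\,m(\rb,V)=e_\epsilon(W)\geq e^\partial_\epsilon(W)\geq q_1(W,\theta^{-1})+q_s(W,\theta^{-1}).
\end{equation*}

Let $\xi\in\{1,s\}$. Then $P_N$ is the product of $N_p$ and of a group of pro-order prime to $p$ which acts trivially on $W$. The restriction of $\theta^{-1}$ to $P_T$ is $\eta$ at $p$, is $\lambda^{-1}$ at the places dividing $\n$, and is trivial at $v_0$. Therefore
\begin{equation*}
H^j(P_N,W)_{\theta^{-1}}=H^j(N_p,V)_\eta\otimes\lambda^{-1}.
\end{equation*}
By Lemma \ref{koszul}(a), both $q_1$ and $q_s$ are positive. This proves (a), and (b) follows by Proposition \ref{unip}.

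In case (c) the presentation is unique by Lemma \ref{comb}(b). So $H^*(N_p,V_{a,b})_\eta$ is one dimensional, and $q_1=q_s=\binom{g-2}{j-1}$ by Lemma \ref{koszul}(b). $\blacksquare$

\begin{corollary}
\label{two}Every totally odd and generic $\rb=\chi_1\oplus\chi_2$ has a minimal lift of parallel weight two whose components above $p$ are subquotients of tamely ramified principal series.
\end{corollary}

\textbf{Proof }By Lemma \ref{comb}(a) there is a mixed weight $V$. Let $L$ be the representation of $\prod_{v|p}GL_2(\OO_F/v)$ over $\OO$ induced from the Teichm\"uller lift of the character of $B$ on $V^{N_p}$. By Frobenius reciprocity, $V$ is a quotient of $L\otimes\F$. The central character of $L$ has order prime to $p$, so $L\otimes\lambda^{-1}$ is a coefficient module. By Theorem \ref{main} and Lemma \ref{exact}, $H^\delta(\Y,L\otimes\lambda^{-1})_\m$ has positive rank. Any $\pi$ contributing to it is a minimal lift, by the proof of Lemma \ref{count}. Its components above $p$ have vectors fixed by the pro-$p$ Iwahori subgroup, which gives the last assertion. $\blacksquare$

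\subsection{Congruences in holomorphic weights}

\begin{theorem}
\label{hol}Let $(k,w)$ be a holomorphic weight. Assume that $\rb=\chi_1\oplus\chi_2$ is totally odd and that $(\chi_1,\chi_2)$ has type $(k,w,J)$, with $0<|J|<g$.
\begin{description}
\item[(a)] If $\rb$ is generic, it has a minimal lift of weight $(k,w)$ and level $\n$.
\item[(b)] If $p$ is unramified in $F$ and $2<k_\iota<p-1$ for all $\iota$, then $\rb$ is generic and has at least $\binom{g-2}{|J|-1}$ such lifts.
\end{description}
\end{theorem}

\textbf{Proof }Let $j=|J|$. Since $\kappa_J$ reduces to $\eta$, formula (\ref{kostant}) shows that $H^j(N_p,L_{k,w})_\eta\neq0$. Its reduction modulo $\varpi$ embeds in $H^j(N_p,L_{k,w}\otimes\F)_\eta$. So (a) follows from Theorem \ref{main}(a) and Lemma \ref{count}. In (b), $\rb$ is generic by Lemmas \ref{comb}(c) and \ref{gencrit}(a), and we apply Theorem \ref{main}(c). $\blacksquare$

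\begin{remark}
\label{lower}Let $p$ and $k$ be as in (b), and let $\pi$ be a newform of weight $(k,w)$ and of any level prime to $p$, with reducible residual representation $\rb$. By Fontaine--Laffaille theory (\cite{FL}; cf. \cite{Di}), $\rb$ has type $(k,w,J)$ for some $J$. Unless $J$ is empty or equal to $\Omega$, the theorem shows that this necessary condition is sufficient, and that the level of $\pi$ can be lowered to $\n$.
\end{remark}

The congruences persist modulo powers of $\varpi$.

\begin{theorem}
\label{depth}Under the assumptions of Theorem \ref{hol}(b), let $\psi_1,\psi_2:G_F\to(\OO/\varpi^n)^\times$ be lifts of $\chi_1,\chi_2$ of type $(k,w,J)$. Assume that $\psi_i(I_v)$ has order prime to $p$ for all $v\nmid p$. Let $\mathbb{T}_0$ be the quotient of $\mathbb{T}$ acting faithfully on the minimal lifts of $\rb$ of weight $(k,w)$ and level $\n$. Then there is an $\OO$-algebra homomorphism
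\begin{equation*}
\mathbb{T}_0\longrightarrow\OO/\varpi^n,\qquad T_v\longmapsto\psi_1(v)+\psi_2(v).
\end{equation*}
\end{theorem}

\textbf{Proof }Let $W=L_{k,w}\otimes\lambda^{-1}$. For $J'\subseteq\Omega$ we have
\begin{equation*}
\kappa_{J'}(\diag(u,u^{-1}))=\prod\nolimits_{\iota\notin J'}\iota(u)^{k_\iota-2}\prod\nolimits_{\iota\in J'}\iota(u)^{-k_\iota}.
\end{equation*}
By Dirichlet's theorem, this character of $\OO_F^\times$ has infinite order if $0<|J'|<g$.

We first show that $H^*(\partial\X,W)_\m$ is torsion. Otherwise, by Proposition \ref{boundary} and (\ref{kostant}), some $E$-valued character $\theta'$ of $\mathcal{T}$ belongs to $\m$ and agrees with some $\kappa_{J'}^{-1}$ on $T(\OO_p)$. It has finite order on the local units away from $p$, so $J'$ is empty or equal to $\Omega$. By the Chebotarev density theorem, $\theta'$ reduces to $(\chi_1\omega^{-1},\chi_2)$ or to $(\chi_2\omega^{-1},\chi_1)$. In either case $V_{w,k-1}$ has a presentation of degree $0$ or $g$, contradicting Lemma \ref{comb}(b).

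By Proposition \ref{vanish}, applied to $W$ and to $W\otimes\F$, the module $H^g(\X,W)_\m$ is torsion free and surjects onto $H^g(\partial\X,W)_\m$. By the previous paragraph it is a lattice in interior, hence cuspidal, cohomology. The forms contributing to it are the minimal lifts, by the proof of Lemma \ref{count}. So $\mathbb{T}$ acts on $H^g(\partial\X,W)_\m$ through $\mathbb{T}_0$.

Now take $\xi=1$. The space $H^*(N_p,L_{k,w}\otimes\F)_\eta$ is one dimensional. By the universal coefficient theorem and (\ref{kostant}), $H^*(N_p,L_{k,w})_\eta$ is free of rank one, lies in degree $|J|$, and has character $\kappa_J$. Lemma \ref{integral} applies with $\kappa=\kappa_J\lambda^{-1}$, the ideal $\mathfrak{d}$ being non-zero by the first paragraph.

Let $\omega_n$ be the cyclotomic character modulo $\varpi^n$. Then $\theta=(\psi_1\omega_n^{-1},\psi_2)$ is a character of $\mathcal{T}$, and our assumptions say that $\theta^{-1}|_{P_T}=\kappa$ modulo $\varpi^n$. In particular $\mathfrak{d}\subseteq\varpi^n\OO$. So $M^g_1$ contains an element $y$ with annihilator $\varpi^n\OO$ on which $P_T$ acts by $\kappa$. By Proposition \ref{boundary}, the function $t\mapsto\theta(t)y$ is a class in $H^g(\partial\X,W)_\m$. It has annihilator $\varpi^n\OO$ and is an eigenvector for $\mathbb{T}$, with $T_v$ acting by $\psi_1(v)+\psi_2(v)$. $\blacksquare$

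\subsection{Analysis of the case $g=2$}

Let $F$ be real quadratic of narrow class number one, with fundamental unit $\varepsilon$. Fix an embedding $F\subset E$ and denote conjugation by a prime. Let $k_1,k_2\geq2$ be even and choose $w_1,w_2$ with $k_1+2w_1=k_2+2w_2$. For totally positive $\nu$ prime to $p$, set
\begin{equation*}
\psi_1(\nu\OO_F)=\nu^{w_1+k_1-1}\nu'^{\,w_2},\qquad\psi_2(\nu\OO_F)=\nu^{w_1}\nu'^{\,w_2+k_2-1}.
\end{equation*}
The totally positive units are generated by $\varepsilon^2$. Hence these formulas define characters modulo $\varpi^n$ exactly when $\varpi^n$ divides $\varepsilon^{k_1+k_2-2}-1$. The two characters are unramified outside $p$, their product is an odd power of the cyclotomic character, and they have type $(k,w,J)$ with $|J|=1$. We obtain:

\begin{corollary}
Let $p$ be unramified in $F$ and assume that $2<k_1,k_2<p-1$. If $\varpi$ divides $\varepsilon^{k_1+k_2-2}-1$, there is a cuspidal eigenform of level one and weight $(k,w)$ whose eigenvalues satisfy
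\begin{equation*}
a_{(\nu)}\equiv\nu^{w_1}\nu'^{\,w_2}\left(\nu^{k_1-1}+\nu'^{\,k_2-1}\right)
\end{equation*}
modulo a prime above $\varpi$, for all totally positive prime elements $\nu\nmid p$.
\end{corollary}

For $F=\Q(\sqrt5)$ we have $\varepsilon^{10}-1=11\varepsilon^5$ and $\varepsilon^{14}-1=29\varepsilon^7$. So there are Eisenstein congruences of level one modulo $11$ in the weights $(4,8)$ and $(6,6)$, and modulo $29$ in the weights $(4,12)$, $(6,10)$ and $(8,8)$.

\begin{remark}
\label{sharp}The same field shows the role of our hypotheses. Here $D$ has class number one, and the forms of level one and even weight $(k_1,k_2)$ are the invariants of the binary icosahedral group in $\Sym^{k_1-2}\otimes\Sym^{k_2-2}$, the group acting through its two representations of dimension two.
\begin{enumerate}
\item There are no invariants in weight $(4,4)$. For $p\geq7$ the representation $\omega^3\oplus1$ is generic and has type $((4,4),(0,0),\varnothing)$. So the weights of degree $0$ or $g$ need not occur at minimal level.
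\item There are no invariants in weight $(2,10)$, since the first non-constant invariant polynomial has degree $12$. For $p=11$, however, the above formulas give a pair $(\chi_1,\chi_2)$ of this weight with $|J|=1$. It satisfies $\chi_1/\chi_2=\omega$, so it is not generic. Thus Theorem \ref{hol}(a) is false without some hypothesis on $\chi_1/\chi_2$.
\end{enumerate}
\end{remark}

\end{document}
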